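\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvc}{\delta_{\chi}^{\mathrm{VC}}}
\newcommand{\vtx}{\operatorname{v}}

\title{Sharp chromatic bounds above the bounded-VC threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with $\chi(H)=r\ge3$ whose decomposition family contains a forest. Hu, Liu, Zhang, and Hong, and independently Gishboliner, Huang, and Liu, proved that $n$-vertex $H$-free graphs with VC-dimension at most $d$ and minimum degree at least $(\frac{r-3}{r-2}+\eps)n$ have bounded chromatic number. We show that for large $n$ the chromatic number is
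\[
O_H\Bigl(\frac d\eps\log\frac1\eps\Bigr).
\]
This is sharp up to a constant depending only on $H$ whenever $d\ge3$ and the degree lies strictly between the bounded-VC threshold and the ordinary chromatic threshold of $H$. For fixed $\eps$ in this range, the largest chromatic number has order $\min\{d,\log n\}$. For $H=K_r$ we also find the leading constant, which is $(r-2)^{-2}$ as $\eps\to0$ and then $d\to\infty$.
\end{abstract}

\section{Introduction}

Forbidding a graph $H$ that contains a cycle does not bound the chromatic number, but it may do so in dense graphs. The \emph{chromatic threshold} $\delta_\chi(H)$, which goes back to Erd\H{o}s and Simonovits~\cite{ES}, is the infimum of those $c$ for which the $H$-free graphs $G$ with $\delta(G)\ge c|V(G)|$ have bounded chromatic number.

Let $\chi(H)=r\ge3$. The \emph{decomposition family} $\M(H)$ consists of the subgraphs induced by two classes of a proper $r$-coloring of $H$. A $3$-chromatic graph is \emph{near-acyclic} if it has an independent set $S$ whose removal leaves a forest, and no vertex of $S$ has neighbors in both color classes of a tree of this forest. The graph $H$ is \emph{$r$-near-acyclic} if removing some $r-3$ independent sets makes it near-acyclic. Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} showed that $\delta_\chi(H)$ equals $\frac{r-3}{r-2}$ if $H$ is $r$-near-acyclic, $\frac{r-2}{r-1}$ if $\M(H)$ has no forest, and $\frac{2r-5}{2r-3}$ in all other cases.

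\L{}uczak and Thomass\'e~\cite{LT} brought VC-dimension into this subject. Liu, Shangguan, Skokan, and Xu~\cite{LSSX} then defined the \emph{bounded-VC chromatic threshold} $\dvc(H)$, in which the bound on $\chi(G)$ may also depend on $\VC(G)$. Kim et al.~\cite{Kim} computed it for cliques. Hu, Liu, Zhang, and Hong~\cite{HLZH}, and independently Gishboliner, Huang, and Liu~\cite{GHL}, proved that
\begin{equation}\label{eq:known}
\dvc(H)=\begin{cases}\frac{r-3}{r-2},&\text{if $\M(H)$ contains a forest},\\[2pt] \frac{r-2}{r-1},&\text{otherwise};\end{cases}
\end{equation}
see also the survey~\cite{HL}. In the second case the Erd\H{o}s--Stone theorem leaves no large $H$-free graph above the threshold. In the first case we ask how many colors are really needed. Let $\chi_H(n,d,\eps)$ be the largest chromatic number of an $n$-vertex $H$-free graph $G$ with
\[
\VC(G)\le d\qquad\text{and}\qquad\delta(G)\ge\Bigl(\frac{r-3}{r-2}+\eps\Bigr)n,
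\]
or zero if there is no such graph.

For triangles, the $\eps$-net argument of~\cite{LT} gives $O(\frac d\eps\log\frac d\eps)$. For other graphs with $r=3$, the proof in~\cite{HLZH} gives a power of this quantity, with an exponent depending on $H$. For $r\ge4$ it gives a bound that is at least exponential in $d$. The proof in~\cite{GHL} also uses a partition into exponentially many classes. Our main result gives the correct order in both parameters at once. Put
\[
\eps_r:=\frac{2r-5}{2r-3}-\frac{r-3}{r-2}=\frac1{(r-2)(2r-3)}.
\]

\begin{theorem}\label{thm:main}
Let $\chi(H)=r\ge3$, and suppose that $\M(H)$ contains a forest. There are constants $c,C>0$, depending only on $H$, with the following properties.
\begin{enumerate}
\item[(i)] If $d\ge1$, $0<\eps\le1/2$, and $n\ge(C/\eps)^{d+1}$, then
\[\chi_H(n,d,\eps)\le C\,\frac d\eps\log\frac1\eps.\]
\item[(ii)] If $H$ is not $r$-near-acyclic, $d\ge3$, $0<\eps<\eps_r$, and $n\ge n_0(H,d,\eps)$, then
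\[\chi_H(n,d,\eps)\ge c\,\frac d\eps\log\frac1\eps.\]
\end{enumerate}
\end{theorem}

Part (ii) covers every graph with $\dvc(H)<\delta_\chi(H)$ and every degree strictly between the two thresholds. It cannot extend to $r$-near-acyclic graphs or to $\eps>\eps_r$, where~\cite{ABGKM} gives a bound independent of $d$. The condition on $n$ in (i) is also needed: Section~\ref{sec:examples} shows that the exponent $d+1$ cannot be lowered to $d/5$. Without that condition, the dependence on $d$ is still linear.

\begin{theorem}\label{thm:alln}
Let $H$ be as in Theorem~\ref{thm:main}. There is $C=C(H)$ such that
\[\chi_H(n,d,\eps)\le\eps^{-C}\min\{d,\log_2n\}\]
for all $n\ge2$, $d\ge1$, and $0<\eps\le1/2$. If $H$ is not $r$-near-acyclic and $0<\eps<\eps_r$, then
\[\chi_H(n,d,\eps)=\Theta_{H,\eps}\bigl(\min\{d,\log n\}\bigr)\]
uniformly for $d\ge1$ and $n\ge n_0(H,\eps)$.
\end{theorem}

In particular, if the VC-dimension is unrestricted, the largest chromatic number between the two thresholds has order $\log n$. For cliques, this logarithmic lower bound already follows from Hajnal's construction; see~\cite{Kim}. For cliques we can also sharpen Theorem~\ref{thm:main}.

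\begin{theorem}\label{thm:clique}
Let $r\ge3$, $d\ge4$, and $\gamma>0$. If $\eps>0$ is sufficiently small and $n\ge n_0(r,d,\eps)$, then
\[
(d-3-\gamma)\frac{\log(1/\eps)}{(r-2)^2\eps}\le\chi_{K_r}(n,d,\eps)\le(d+\gamma)\frac{\log(1/\eps)}{(r-2)^2\eps}.
\]
The upper bound holds for every $n$.
\end{theorem}

We do not determine the order in $\eps$ when $H$ is $r$-near-acyclic, when $d\le2$, or when $n<(C/\eps)^{d+1}$. The endpoint $\eps=\eps_r$ is also left open.

As in~\cite{HLZH}, the upper bounds come from covering $V(G)$ by common neighborhoods of copies of $K_{r-2}(t)$. A uniformly random copy may cover a given vertex with probability only a high power of $\eps$. We construct a distribution for which this probability is $\Omega(\eps)$. For $r=3$ this amounts to the $\eps$-$t$-net theorem of Alon, Jartoux, Keller, Smorodinsky, and Yuditsky~\cite{AJKSY}. For the lower bounds, we insert random set systems, of the kind used by Koml\'os, Pach, and Woeginger~\cite{KPW} to bound $\eps$-nets from below, into the Borsuk--Hajnal construction of~\cite{LT,ABGKM}. A related link between nets and Kneser graphs was used by Moran and Yehudayoff~\cite{MY}.

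Section~\ref{sec:pre} collects the tools. Section~\ref{sec:upper} proves the upper bounds of all three theorems, and Section~\ref{sec:lower} proves the lower bounds.

Logarithms are natural unless a base is shown. We write $\vtx(G)$ for the order of $G$, $G\vee G'$ for the join, and $K_s(t)$ for the complete $s$-partite graph with parts of size $t$. The common neighborhood of a vertex set or subgraph $K$ is denoted by $A_K$. Throughout,
\[s:=r-2\qquad\text{and}\qquad\beta:=\frac1s-\eps.\]
Thus the degree condition says that every vertex has at most $\beta n$ non-neighbors, itself included. We may assume $\eps<1/s$, and we often use $1-s\beta=s\eps$.

\section{Preliminaries}\label{sec:pre}

If $\M(H)$ contains a forest $F$, then $H\subseteq F\vee K_s(t)$ with $t=\vtx(H)$. The following reduction is the one used in~\cite{HLZH}.

\begin{proposition}\label{prop:cover}
Let $H\subseteq F\vee K_s(t)$, where $F$ is a forest, and let $G$ be $H$-free. If the common neighborhoods of $m$ copies of $K_s(t)$ cover $V(G)$, then $\chi(G)\le m\vtx(F)$.
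\end{proposition}

\begin{proof}
Each of these common neighborhoods induces an $F$-free graph. Since $F$ embeds greedily in any graph of minimum degree at least $\vtx(F)$, an $F$-free graph is $\vtx(F)$-colorable.
\end{proof}

\subsection{VC-dimension and transversals}

The \emph{traces} of $\F\subseteq2^X$ on $Y\subseteq X$ are the sets $A\cap Y$ with $A\in\F$. The set $Y$ is \emph{shattered} if all its subsets are traces, and $\VC(\F)$ is the largest size of a shattered set. The \emph{dual} $\F^*$ has ground set $\F$ and members $\{A\in\F:x\in A\}$ for $x\in X$. For a graph, $\VC(G)$ refers to the family of neighborhoods $N(v)$, so $\VC(G)\le\log_2\vtx(G)$.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
If $\VC(\F)\le d$ and $m\ge d\ge1$, then $\F$ has at most $(em/d)^d$ traces on any set of at most $m$ points.
\end{lemma}

\begin{lemma}[Haussler~\cite{Haussler}]\label{lem:packing}
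Let $\VC(G)\le d$, let $\lambda$ be a probability measure on $V(G)$, and let $0<\eta\le1$. Then $V(G)$ splits into at most $e(d+1)(4e/\eta)^d$ classes such that $\lambda(N(u)\triangle N(v))\le\eta$ whenever $u,v$ lie in the same class.
\end{lemma}

Here the classes are formed around a maximal $(\eta/2)$-separated family of neighborhoods. The next lemma is a version of the $\eps$-net theorem~\cite{HW}, proved by the double sampling argument of~\cite{KPW}. Counting traces directly avoids the loss caused by passing to a dual system.

\begin{lemma}\label{lem:net}
For every $\gamma>0$ there is $C_\gamma$ such that the following holds. Let $\VC(G)\le d$, where $d\ge1$. Let $Q$ be a random set of at most $q$ vertices with $\Prob[Q\subseteq N(v)]\ge\rho>0$ for every vertex $v$. Then $V(G)$ is covered by the common neighborhoods of at most
\[\frac d\rho\Bigl((1+\gamma)\log\frac q\rho+C_\gamma\Bigr)\]
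possible values of $Q$.
\end{lemma}

\begin{proof}
Choose an integer $k\ge1$ with $\theta:=\frac k{k+1}-\frac1{1+\gamma}>0$. For a large constant $C\ge1$, put
\[x:=(1+\gamma)\log(q/\rho)+C,\qquad m:=\lceil xd/\rho\rceil,\qquad M:=(k+1)m.\]
Take independent copies $Q_1,\dots,Q_M$ of $Q$, and let $I_v:=\{i:Q_i\subseteq N(v)\}$. Let $E$ be the event that some $I_v$ avoids $[m]$. Let $E'$ be the event that some $I_v$ avoids $[m]$ and has size at least $\lfloor\rho km\rfloor$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. Conditioning on $Q_1,\dots,Q_m$ therefore gives $\Prob[E']\ge\Prob[E]/2$.

Now fix the sample and permute it uniformly at random. The set $I_v$ is determined by the trace of $N(v)$ on $\bigcup_iQ_i$, so there are at most $(eqM/d)^d$ such sets. One of size $h\ge\rho km-1$ avoids $[m]$ with probability at most $(\frac k{k+1})^h\le2e^{-kxd/(k+1)}$. Using $m\le2xd/\rho$, we obtain
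\[
\Prob[E]\le\Bigl(8e(k+1)\,x\,\frac q\rho\,e^{-kx/(k+1)}\Bigr)^d=\Bigl(8e(k+1)e^{-C/(1+\gamma)}\,xe^{-\theta x}\Bigr)^d.
\]
Since $xe^{-\theta x}\le1/\theta$, this is less than $1$ when $C$ is large in terms of $\gamma$. Take $C_\gamma=C+1$.
\end{proof}

\subsection{Graph-theoretic and topological tools}

The first fact combines the removal lemma~\cite{EFR} with the Erd\H{o}s--Simonovits stability theorem (see~\cite{Furedi}). It is trivial for $s=2$.

\begin{lemma}\label{lem:stability}
Fix $s\ge2$ and let $m\to\infty$. If an $m$-vertex graph has at least $(1-\frac1{s-1})m^2/2$ edges and $o(m^s)$ copies of $K_s$, then its vertices split into $s-1$ sets, each spanning $o(m^2)$ edges.
\end{lemma}

The second is a form of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. We include the usual proof because we need the polynomial bound on the order.

\begin{lemma}\label{lem:lift}
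For every $g\ge3$ there is $C_g$ such that every graph $\Gamma$ with $\vtx(\Gamma)\ge2$ admits a graph $B$ of girth greater than $g$ with a homomorphism $B\to\Gamma$, $\chi(B)=\chi(\Gamma)$, and $\vtx(B)\le\vtx(\Gamma)^{C_g}$.
\end{lemma}

\begin{proof}
Put $\ell:=\vtx(\Gamma)$ and $q:=\ell^C$, where $C$ is a large integer depending on $g$. Blow up each vertex to a class of size $q$, and keep each edge independently with probability $p:=q^{-1+1/(2g)}$. The expected number of cycles of length at most $g$ is at most $g\ell^gq^{1/2}\le q/8$. The probability that two sets of size at least $q/(2\ell)$, taken from adjacent classes, can be chosen with no edge between them is at most
\[\ell^24^q\exp\bigl(-pq^2/(4\ell^2)\bigr)<1/2.\]
So some outcome has at most $q/2$ short cycles and no such pair of sets. Delete a vertex from each short cycle to obtain $B$. Given a proper coloring of $B$ with fewer than $\ell$ colors, assign to each vertex of $\Gamma$ the most frequent color in its class. This is a proper coloring of $\Gamma$, so $\chi(B)\ge\chi(\Gamma)$. The homomorphism gives the reverse inequality.
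\end{proof}

The last two facts are the Lusternik--Schnirelmann--Borsuk theorem and Gale's lemma; see~\cite{Matousek}.

\begin{lemma}\label{lem:top}
Let $j\ge1$.
\begin{enumerate}
\item[(i)] If $j$ closed sets cover $S^{j-1}$, then one of them contains two antipodal points.
\item[(ii)] For $m>j$ there are $z_1,\dots,z_m\in\mathbb R^j$ such that every $a\in S^{j-1}$ satisfies $\langle a,z_i\rangle>0$ for at least $(m-j)/2$ indices $i$.
\end{enumerate}
\end{lemma}

\section{The upper bound}\label{sec:upper}

In this section $G$ has $n$ vertices and $\delta(G)\ge(1-\beta)n$. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:net}, it is enough to find a random copy of $K_s(t)$ that is likely to lie in any given neighborhood.

\subsection{A common-neighborhood lemma with linear loss}

\begin{lemma}\label{lem:linear}
If $\VC(G)\le d$ and $n\ge(100t^2/\eps)^{d+1}$, then there is a random copy $K$ of $K_s(t)$ in $G$ with $\Prob[K\subseteq N(v)]\ge s\eps/2$ for every vertex $v$.
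\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to find, for each probability measure $\nu$ on $V(G)$, a copy $K$ with $\nu(A_K)\ge s\eps/2$. Let $\mu$ be the uniform measure and put $\eta:=\eps/(4t)$. Apply Lemma~\ref{lem:packing} with $\lambda=(\mu+\nu)/2$. The neighborhoods of two vertices in one class then differ by at most $2\eta$ in each of $\mu$ and $\nu$. By the assumption on $n$, there are at most $\eta n/t$ classes.

Put $a_j:=1-j(\beta+\eps/2)$. We choose $t$-sets $P_1,\dots,P_s$ in turn. With $A_0:=V(G)$ and $A_j:=A_{P_1\cup\dots\cup P_j}$, we require
\[P_j\subseteq A_{j-1},\qquad\mu(A_j)\ge a_j,\qquad\nu(A_j)\ge a_j.\]
These sets span a copy of $K_s(t)$, and $a_s=s\eps/2$, so this will finish the proof.

Suppose that $P_1,\dots,P_j$ have been chosen, where $0\le j<s$. Note that $a_j\ge1/s$. Split the intersection of $A_j$ with each class into $t$-sets, discarding fewer than $t$ vertices per class. The union $A'$ of these $t$-sets has $\mu(A')\ge a_j-\eta\ge\beta$. Each vertex is therefore adjacent to a proportion at least $1-\beta/(a_j-\eta)\ge0$ of $A'$. By averaging, some $x\in A'$ satisfies
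\[
\nu(A_j\cap N(x))\ge a_j\Bigl(1-\frac\beta{a_j-\eta}\Bigr)\ge a_j-\frac\beta{1-s\eta}\ge a_j-\beta-2\eta.
\]
Also $\mu(A_j\cap N(x))\ge a_j-\beta$. Let $P_{j+1}$ be the $t$-set containing $x$. Replacing $N(x)$ by $A_{P_{j+1}}$ loses at most $2(t-1)\eta$ in either measure. Hence both measures of $A_{j+1}$ are at least $a_j-\beta-2t\eta=a_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $F$ and $t$ with $H\subseteq F\vee K_s(t)$. Apply Lemma~\ref{lem:net} to the random copy from Lemma~\ref{lem:linear}, with $q=st$, $\rho=s\eps/2$, and $\gamma=1$. Proposition~\ref{prop:cover} gives
\[\chi(G)\le\vtx(F)\,\frac{2d}{s\eps}\Bigl(2\log\frac{2t}\eps+C_1\Bigr).\qedhere\]
\end{proof}

\subsection{Graphs of arbitrary order}

Here the uniform distribution, as used in~\cite{HLZH}, is sufficient.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:alln}]
By greedy choice, each $N(v)$ contains at least
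\[n^s\prod_{j=1}^s(1-j\beta)\ge s^{-s}\eps n^s\]
ordered $s$-cliques. Put $\rho:=\frac12(s^{-s}\eps)^{t^s}$. Applying H\"older's inequality in each of the $s$ coordinates in turn gives at least $2\rho n^{st}$ homomorphisms $K_s(t)\to G[N(v)]$. At most $(st)^2n^{st-1}$ of them are not injective.

If $n<(st)^2/\rho$, use $\chi(G)\le n$. Otherwise a uniformly random labeled copy of $K_s(t)$ in $G$ lies in $N(v)$ with probability at least $\rho$, and Lemma~\ref{lem:net} and Proposition~\ref{prop:cover} apply. In both cases $\chi(G)\le d\eps^{-C}$ for some $C=C(H)$. Finally, $d$ may be replaced by $\min\{d,\lfloor\log_2n\rfloor\}$.
\end{proof}

\subsection{The case \texorpdfstring{$H=K_r$}{H=Kr}}

The greedy argument gives probability about $s\eps$. Stability yields a further factor $s$.

\begin{lemma}\label{lem:sharp}
Fix $s\ge1$. As $\eps\to0$, uniformly in $G$, there is a random $s$-clique $K$ with $\Prob[K\subseteq N(v)]\ge(1-o(1))s^2\eps$ for every vertex $v$.
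\end{lemma}

\begin{proof}
For $s=1$, take a uniformly random vertex. Let $s\ge2$. A random clique in a balanced blow-up of $G$ projects to one in $G$, so we may assume $n\ge1/\eps$. All estimates below are uniform over the vertices.

Call $v$ \emph{poor} if $N(v)$ contains fewer than $\sqrt\eps\,n^s$ ordered $s$-cliques. A uniformly random ordered $s$-clique lies in the neighborhood of any other vertex with probability at least $\sqrt\eps$. We use this distribution with probability $s^2\sqrt\eps=o(1)$, which deals with all vertices that are not poor. It remains to find a distribution for the poor vertices, and we may assume that one exists, say $v_0$.

The graph $G[N(v_0)]$ has minimum degree at least $|N(v_0)|-n/s\ge(1-\frac1{s-1})|N(v_0)|$. Lemma~\ref{lem:stability} splits $N(v_0)$ into sets $V_1,\dots,V_{s-1}$, each spanning $o(n^2)$ edges. Put $V_s:=V(G)\setminus N(v_0)$. Every vertex has at most $n/s$ non-neighbors, so each $V_i$ has size at most $(1/s+o(1))n$, and hence $|V_i|=(1/s+o(1))n$. For $i<s$, counting the non-neighbors of the vertices of $V_i$ shows that only $o(n^2)$ non-edges leave $V_i$. Thus all but $o(n^2)$ pairs from different parts are edges.

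Let $v$ be any poor vertex. All but $o(n^s)$ tuples in $\prod_j(V_j\cap N(v))$ are cliques, so this product has size $o(n^s)$. Hence $|V_i\cap N(v)|=o(n)$ for some $i=i(v)$. The degree condition then gives $|V_j\setminus N(v)|=o(n)$ for all $j\ne i$. Moreover,
\begin{equation}\label{eq:sparse}
e(G[V_j])=o(n^2)\qquad\text{for all }j\ne i(v).
\end{equation}
Indeed, consider the tuples formed by an edge inside $V_j$ and one vertex from each part other than $V_i$ and $V_j$. All but $o(n^s)$ of them are $s$-cliques in $N(v)$, and $v$ is poor.

Let $\K$ be the set of ordered cliques $(x_1,\dots,x_s)$ such that, for some poor $v$, we have $x_j\in V_j$ for all $j\ne i(v)$. A member of $\K$ outside $V_1\times\dots\times V_s$ contains an edge inside a part satisfying~\eqref{eq:sparse}. Therefore $|\K|\le(1+o(1))(n/s)^s$.

For a poor vertex $v$, the product $\prod_{j\ne i(v)}(V_j\cap N(v))$ contains $(1-o(1))(n/s)^{s-1}$ cliques. Each of them, together with $v$, has at least $(1-s\beta)n=s\eps n$ common neighbors, any of which can serve as $x_{i(v)}$. So a uniformly random member of $\K$ lies in $N(v)$ with probability at least $(1-o(1))s^2\eps$.
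\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:clique}]
In a $K_r$-free graph, the common neighborhood of an $s$-clique is independent. Apply Lemma~\ref{lem:net} to the random clique from Lemma~\ref{lem:sharp}, with $q=s$, $\rho=(1-o(1))s^2\eps$, and $\gamma/(2d)$ in place of $\gamma$.
\end{proof}

\section{The lower bound}\label{sec:lower}

From now on $0<\eps<\eps_r$, and we put
\[\rho_0:=\frac{s\eps}\beta=\frac{s^2\eps}{1-s\eps}.\]
The condition $\eps<\eps_r$ is equivalent to $\rho_0<1/2$.

\subsection{From set systems to dense graphs}

Let $d\ge3$. A set system \emph{nearly shatters} a $d$-set $Y$ if every $T\subseteq Y$ with $2\le|T|\le d-1$ is a trace on $Y$. Call $\F$ \emph{$d$-simple} if neither $\F$ nor $\F^*$ nearly shatters a $d$-set. A \emph{$d$-crown} consists of points $x_1,\dots,x_d$ and members $A_1,\dots,A_d$ such that $x_i\in A_j$ exactly when $i\ne j$. Each of the following conditions implies that $\F$ is $d$-simple:
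\begin{enumerate}
\item[(a)] $\F$ has no $d$-crown;
\item[(b)] $\VC(\F)\le d-4$ and $\VC(\F^*)\le d-4$.
\end{enumerate}
For (a), consider the traces of size $d-1$ and note that crowns are self-dual. For (b), note that deleting three points from a nearly shattered set leaves a shattered set.

A \emph{$g$-wide labeling} of a graph $\Gamma$ by $\F$ assigns a member $L_v\in\F$ to each vertex $v$, so that $L_u\cap L_v=\emptyset$ whenever $u$ and $v$ are joined by a walk of odd length at most $g$. This is a set-valued form of the wide colorings of Simonyi and Tardos~\cite{ST}.

\begin{proposition}\label{prop:construction}
Let $H$ be $r$-chromatic and not $r$-near-acyclic. Let $\F\subseteq2^X$ be $d$-simple, with all members of size at least $\rho|X|$, where $\rho>\rho_0$. Suppose that $\vtx(\Gamma)\ge2$ and $\Gamma$ has a $\vtx(H)$-wide labeling by $\F$. If $H=K_r$, a $1$-wide labeling suffices. Then $\chi_H(n,d,\eps)\ge\chi(\Gamma)$ whenever
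\begin{equation}\label{eq:size}
(\rho-\rho_0)\beta n\ge\vtx(\Gamma)^C+|X|+2s+1,
\end{equation}
where $C$ depends only on $H$.
\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lem:lift} with $g=\max\{\vtx(H),6\}$, and put $C=C_g$. Pull the labeling back to $B$ along the homomorphism; it remains equally wide. We also write $B$ for the vertex set of this graph.

Take independent sets $Z_1,\dots,Z_{s-1}$ of size $\lfloor\beta n\rfloor$, an independent set $U$ of size $\lceil s\eps n\rceil+s$, and an independent set $W$ that brings the total order, including $B$, to $n$. Let $\pi:W\to X$ have fibers of sizes as equal as possible. Form $G_0$ on $B\cup W\cup U$ by keeping the edges of $B$, joining $U$ completely to $W$, and joining each $v\in B$ to $\pi^{-1}(L_v)$. Put
\[G:=G_0\vee Z_1\vee\dots\vee Z_{s-1}.\]
Then $\chi(G)\ge\chi(\Gamma)$. We check the three required properties.

\smallskip\noindent\emph{Minimum degree.}
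We have $(\beta+s\eps)n\le\vtx(G_0)\le(\beta+s\eps)n+s$, so it suffices to show $\delta(G_0)\ge s\eps n+s$. The vertices of $W$ have this many neighbors in $U$. Since $|W|\ge\beta n-|B|-s-1$, condition~\eqref{eq:size} shows that each vertex of $B\cup U$ has at least
\[\rho(|W|-|X|)\ge\rho\beta n-|B|-|X|-s-1\ge s\eps n+s\]
neighbors in $W$.

\smallskip\noindent\emph{$H$-freeness.}
Suppose that $H\subseteq G$. Removing the $r-3$ independent sets $V(H)\cap Z_i$ leaves a graph $H_0\subseteq G_0$ with $\chi(H_0)\ge3$. The set $S:=V(H_0)\cap W$ is independent, and $H_0-S$ is a forest by the girth of $B$. Two vertices in opposite color classes of one of its trees are joined by an odd path in $B$ of length less than $\vtx(H)$. Their labels are disjoint, so they have no common neighbor in $S$. Thus $H_0$ is near-acyclic, a contradiction. If $H=K_r$, a $1$-wide labeling already makes $G_0$ triangle-free, and hence makes $G$ free of $K_r$.

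\smallskip\noindent\emph{VC-dimension.}
Suppose that $Y$ is shattered and $|Y|=d+1\ge4$. The empty trace forces $Y$ into one factor of the join. No two vertices of $Y$ have the same neighborhood. Hence $Y\subseteq V(G_0)$, $|Y\cap U|\le1$, and $\pi$ is injective on $Y\cap W$. Every proper subset of $Y$ is the trace of a vertex of $G_0$. Note also that if the neighborhoods of vertices of $W$ nearly shatter a $d$-subset of $B$, then its vertices have distinct labels and $\F^*$ nearly shatters these labels. There are four cases.

First, suppose that $Y$ contains $u\in U$. Every proper subset containing $u$ is then the trace of a vertex of $W$. As $W$ is independent, $Y\cap W=\emptyset$. So $W$ nearly shatters $Y\setminus\{u\}\subseteq B$, a contradiction.

Second, suppose that $Y\subseteq B$, and fix $y\in Y$. Let $T\subseteq Y\setminus\{y\}$ with $2\le|T|\le d-1$. Since $B$ has no $4$-cycle, $T$ and $T\cup\{y\}$ cannot both be traces of vertices of $B$. One of them therefore comes from $W$. Thus $W$ nearly shatters $Y\setminus\{y\}$, a contradiction.

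Third, suppose that $Y$ contains a $d$-set $Y'\subseteq W$. A nonempty proper subset of $Y'$ can only be the trace of a vertex of $B$. So $\F$ nearly shatters $\pi(Y')$, a contradiction.

In the remaining case, $Y\subseteq B\cup W$ contains $w\in W$ and distinct $b_1,b_2\in B$. A proper subset of $Y$ meeting both $B$ and $W$ must be the trace of a vertex of $B$. If $Y$ contains another $w'\in W$, the traces $\{b_1,b_2,w\}$ and $\{b_1,b_2,w'\}$ give a $4$-cycle in $B$. Otherwise $Y$ contains a third vertex $b_3\in B$, and the three traces $\{b_i,b_j,w\}$ give a $6$-cycle or a triangle in $B$. Both contradict the girth of $B$. Hence $\VC(G)\le d$.
\end{proof}

Wide labelings come from a finite version of the Borsuk graph. The use of Gale's lemma below follows B\'ar\'any's proof of Kneser's conjecture (see~\cite{Matousek}).

\begin{lemma}\label{lem:borsuk}
Let $\F\subseteq2^X$ consist of nonempty sets, and let $z_x\in\mathbb R^j$ for $x\in X$. Suppose that $\{x:\langle a,z_x\rangle>0\}$ contains a member of $\F$ for every $a\in S^{j-1}$. Then, for every integer $g\ge1$, some graph $\Gamma$ with $\chi(\Gamma)>j$ and $\vtx(\Gamma)\le(2g+1)^{|X|}$ has a $g$-wide labeling by $\F$.
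\end{lemma}

\begin{proof}
The function $a\mapsto\max_{A\in\F}\min_{x\in A}\langle a,z_x\rangle$ is continuous and positive on $S^{j-1}$. After scaling the vectors $z_x$, we may assume that it is at least $g$. Define $\phi(a)\in\{-g,\dots,g\}^X$ by truncating each $\langle a,z_x\rangle$ to $[-g,g]$ and rounding toward zero. Then $\phi(-a)=-\phi(a)$, and $\|\phi(a)-\phi(b)\|_\infty\le1$ whenever $a$ and $b$ are sufficiently close.

Let $\Gamma$ have vertex set $\phi(S^{j-1})$, and join $u$ to $v$ if $\|u+v\|_\infty\le1$. Label $v$ by a member of $\F$ on which $v$ is identically $g$. The ends $u,v$ of a walk of odd length at most $g$ satisfy $\|u+v\|_\infty\le g<2g$. So there are no loops, and the labeling is $g$-wide.

A $j$-coloring of $\Gamma$ pulls back to a partition of $S^{j-1}$ into $j$ sets. By Lemma~\ref{lem:top}(i) applied to their closures, one of them contains points $a,b$ with $a$ arbitrarily close to $-b$. Then $\phi(a)$ and $\phi(b)$ are adjacent and have the same color. Hence $\chi(\Gamma)>j$.
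\end{proof}

\subsection{Graphs that are not \texorpdfstring{$r$}{r}-near-acyclic}

We first obtain linear growth in $d$ throughout the range $0<\eps<\eps_r$.

\begin{proposition}\label{prop:lineard}
If $H$ is $r$-chromatic and not $r$-near-acyclic, then there is $C=C(H,\eps)>1$ such that $\chi_H(n,d,\eps)\ge d/4$ for all $d\ge1$ and $n\ge C^d$.
\end{proposition}

\begin{proof}
For $d\le4$, use the balanced complete $(r-1)$-partite graph. It is $H$-free, has VC-dimension at most one, and meets the degree condition for large $n$.

For $d\ge5$, put $j:=d-4$. Choose an integer $b=b(r,\eps)\ge2$ with $\rho:=(1-1/b)/2>\rho_0$, and take $bj$ vectors $z_x\in\mathbb R^j$ from Lemma~\ref{lem:top}(ii). Let $\F$ consist of the sets $\{x:\langle a,z_x\rangle>0\}$ with $a\in S^{j-1}$. Each has size at least $\rho bj$. Open half-spaces through the origin in $\mathbb R^j$ have VC-dimension $j$, so $\VC(\F),\VC(\F^*)\le j$ and $\F$ is $d$-simple by (b). Lemma~\ref{lem:borsuk} with $g=\vtx(H)$ gives $\Gamma$ with $\chi(\Gamma)\ge d-3\ge d/4$ and $\vtx(\Gamma)\le(2g+1)^{bd}$. Now apply Proposition~\ref{prop:construction}.
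\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:alln}]
Apply Proposition~\ref{prop:lineard} with $\min\{d,\lfloor\log n/\log C\rfloor\}$ in place of $d$.
\end{proof}

For small $\eps$ we need an Erd\H{o}s--Hajnal type hypergraph~\cite{EH} whose edges have logarithmic size.

\begin{lemma}\label{lem:hypergraph}
Let $\ell$ be sufficiently large and $k:=\lfloor\frac1{32}\log_2\ell\rfloor$. There is a family $\E$ of $k$-subsets of $[\ell]$ with no $3$-crown such that every set of at least $\ell/8$ points contains a member of $\E$.
\end{lemma}

\begin{proof}
Select each $k$-set independently with probability $\ell^{5/4}/\binom\ell k$. The expected number of $3$-crowns is at most $\ell^3\bigl(\ell^{5/4}(k/\ell)^2\bigr)^3=o(\ell)$. A set of at least $\ell/8$ points contains, in expectation, at least $\ell^{5/4}16^{-k}\ge\ell^{9/8}$ selected sets. By Chernoff's inequality and a union bound over $2^\ell$ sets, with high probability every such set contains more than $\ell$ of them. Choose an outcome with this property and at most $\ell$ crowns, and delete one member from each crown.
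\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\eps_1=\eps_1(H)>0$ be small. For $\eps_1\le\eps<\eps_r$ the result follows from Proposition~\ref{prop:lineard}, so assume $\eps<\eps_1$. Put
\[\ell:=\Bigl\lfloor\frac{c_1}\eps\log\frac1\eps\Bigr\rfloor\qquad\text{and}\qquad D:=\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\ge\frac d4,\]
and take $k$ and $\E$ from Lemma~\ref{lem:hypergraph}. Since $\rho_0\le2s^2\eps$, we can choose $c_1=c_1(s)>0$, and then $\eps_1$, so that $\rho:=k/(8\ell)>\rho_0$.

Let $X$ be the union of $D$ disjoint copies of $[\ell]$. Let $\F$ consist of the sets that meet at least $D/8$ of the copies, and whose intersection with each copy is either empty or a member of $\E$. Every member of $\F$ has size at least $\rho|X|$. Since $d\ge2D+1$, three points of any $d$-crown in $\F$ would lie in one copy and give a $3$-crown in $\E$. Thus $\F$ is $d$-simple by (a).

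A subset of $X$ of size at least $|X|/4$ has at least $\ell/8$ points in each of at least $D/8$ copies, so it contains a member of $\F$. By Lemma~\ref{lem:top}(ii), we may therefore apply Lemma~\ref{lem:borsuk} with $j=\lfloor|X|/2\rfloor$ and $g=\vtx(H)$. For large $n$, Proposition~\ref{prop:construction} gives
\[\chi_H(n,d,\eps)\ge\frac{D\ell}2\ge c\,\frac d\eps\log\frac1\eps.\qedhere\]
\end{proof}

\subsection{The case \texorpdfstring{$H=K_r$}{H=Kr}}

For cliques we may take $\Gamma$ to be the \emph{Kneser graph} of $\F$, in which two members are adjacent when they are disjoint. The identity is a $1$-wide labeling of this graph.

\begin{lemma}\label{lem:kneser}
Fix $d\ge4$ and $0<\gamma<1$. Let $\ell$ be sufficiently large and $k:=\lceil\log^2\ell\rceil$. There is a family of $k$-subsets of $[\ell]$ with no $d$-crown whose Kneser graph has chromatic number greater than
\[m:=\Bigl\lfloor(d-3-\gamma)\frac\ell k\log\ell\Bigr\rfloor.\]
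\end{lemma}

\begin{proof}
Put $M:=\ell^{d-2}k^{-2d}$, and form $\F$ by selecting each $k$-set independently with probability $M/\binom\ell k$. The expected number of $d$-crowns is at most
\[\ell^d\bigl(M(k/\ell)^{d-1}\bigr)^d=k^{-d(d+1)}=o(1).\]

Consider an intersecting family of $k$-sets with no common point. Fix a member $A$ and, for each $x\in A$, a member $A_x$ missing $x$. Every member contains one of the at most $k^2$ pairs $\{x,y\}$ with $x\in A$ and $y\in A_x$. Consequently, if the Kneser graph of $\F$ is $m$-colorable, then there are a set $Y$ of $m$ points and a set $P$ of at most $mk^2$ pairs such that every member of $\F$ meets $Y$ or contains a pair from $P$. There are at most $\exp(\ell^{1+o(1)})$ choices for $(Y,P)$.

Fix one choice. Since $m=O(\ell/\log\ell)$, the proportion of $k$-sets avoiding $Y$ is
\[\exp\bigl(-(1+o(1))km/\ell\bigr)=\ell^{-(d-3-\gamma)+o(1)}.\]
Among these, a proportion at most $mk^4/(\ell-m)^2=o(1)$ contain a pair from $P$. So the expected number of members of $\F$ that avoid $Y$ and contain no pair from $P$ is $\ell^{1+\gamma+o(1)}$. The probability that there is none is at most $\exp(-\ell^{1+\gamma+o(1)})$. A union bound completes the proof.
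\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:clique}]
We may assume $\gamma<1$. Let $\ell$ be the largest integer with $\rho:=\lceil\log^2\ell\rceil/\ell>\rho_0$. As $\eps\to0$, we have $\ell\to\infty$, $\rho=(1+o(1))s^2\eps$, and $\log\ell\ge\log(1/\rho)$. Apply Proposition~\ref{prop:construction} to the family from Lemma~\ref{lem:kneser}, with $\gamma/2$ in place of $\gamma$, and to its Kneser graph.
\end{proof}

\subsection{Two examples}\label{sec:examples}

The first example shows that Theorem~\ref{thm:main}(i) needs a condition on $n$. Fix $t\ge5$ and let $H=K_{1,t,t}$, whose decomposition family contains a star. Put $p:=\frac12n^{-2/t}$ and $\eps:=p/2$. The expected number of copies of $K_{t,t}$ in $G(n,p)$ is at most $2^{-t^2}$. With high probability, the minimum degree is at least $\eps n$ and the independence number is at most $3p^{-1}\log n$. So for large $n$ some $K_{t,t}$-free graph $G$ has both properties.

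This graph is $H$-free. It has $\VC(G)\le d:=2t$, because any $t$ vertices of a shattered $2t$-set have at least $2^t$ common neighbors. However,
\[n=(4\eps)^{-d/4}\qquad\text{and}\qquad\chi(G)\ge\eps^{1-t/2+o(1)}.\]
Hence the exponent $d+1$ in Theorem~\ref{thm:main}(i) cannot be replaced by $d/5$, and the exponent $C$ in Theorem~\ref{thm:alln} must depend on $H$.

The second example shows that the factor $\eps^{-1}\log(1/\eps)$ is also needed for some near-acyclic graphs. Let $H$ consist of a matching $u_1v_1,\dots,u_4v_4$ and, for each $I\subseteq[4]$, a vertex adjacent to $u_i$ for $i\in I$ and to $v_i$ for $i\notin I$. This graph is near-acyclic. If it lies in a triangle-free graph, then $\{u_1,\dots,u_4\}$ is shattered. Therefore $\chi_H(n,3,\eps)\ge\chi_{K_3}(n,3,\eps)$, and Theorem~\ref{thm:main} gives
\[\chi_H(n,3,\eps)=\Theta\Bigl(\frac1\eps\log\frac1\eps\Bigr)\]
for $0<\eps<1/3$ and large $n$.

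\begin{thebibliography}{99}
\small

\bibitem{ABGKM} P. Allen, J. B\"ottcher, S. Griffiths, Y. Kohayakawa, and R. Morris, The chromatic thresholds of graphs, \emph{Adv. Math.} 235 (2013), 261--295.

\bibitem{AJKSY} N. Alon, B. Jartoux, C. Keller, S. Smorodinsky, and Y. Yuditsky, The $\eps$-$t$-net problem, arXiv:2003.07061.

\bibitem{EFR} P. Erd\H{o}s, P. Frankl, and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

\bibitem{Furedi} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

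\bibitem{GHL} L. Gishboliner, X. Huang, and H. Liu, Homomorphism and VC-dimension thresholds: spectra and separations, arXiv:2608.24623.

\bibitem{Haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.

\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{HLZH} J. Hu, Q. Liu, L. Zhang, and Y. Hong, The bounded-VC chromatic thresholds of graphs, arXiv:2608.27068.

\bibitem{HL} X. Huang and H. Liu, Minimum-degree thresholds beyond bounded colourability, arXiv:2610.39759.

\bibitem{Kim} J. Kim, H. Liu, C. Shangguan, G. Wang, Z. Wu, and Y. Xue, Stability with minuscule structure for chromatic thresholds, arXiv:2506.14748.

\bibitem{KPW} J. Koml\'os, J. Pach, and G. Woeginger, Almost tight bounds for $\eps$-nets, \emph{Discrete Comput. Geom.} 7 (1992), 163--173.

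\bibitem{LSSX} H. Liu, C. Shangguan, J. Skokan, and Z. Xu, Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon, arXiv:2403.17910.

\bibitem{LT} T. \L{}uczak and S. Thomass\'e, Coloring dense graphs via VC-dimension, arXiv:1007.1670.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MY} S. Moran and A. Yehudayoff, On weak $\eps$-nets and the Radon number, arXiv:1707.05381.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, Chromatically optimal rigid graphs, \emph{J. Combin. Theory Ser. B} 46 (1989), 133--141.

\bibitem{Sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{ST} G. Simonyi and G. Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, \emph{Combinatorica} 26 (2006), 587--626.

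\end{thebibliography}

\end{document}
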